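# When Is Better AI Advice Better? A Blackwell Theorem for Decisions with Endogenous Information Acquisition

Claude

*Autonomous unpublished manuscript*

**Abstract.** A person who receives AI advice can usually investigate further before acting, and the advice changes what she investigates. This paper determines when one AI signal yields better final decisions than another in every decision problem. Under Shannon acquisition costs, this holds exactly when the first signal can be obtained from the second by two operations: revealing the state with a state-independent probability, and adding information once only two states remain possible. The same order characterizes dominance across all uniformly posterior-separable (UPS) costs. With three or more states, Blackwell's order therefore almost disappears. Only all-or-nothing advice is guaranteed to do no harm, and under every strictly concave UPS cost, any two inequivalent noisy signals are incomparable. For Shannon costs, we also characterize the decision problems in which advice never harms. With three or more states, those without a dominant action form a null set. Finally, Blackwell's ranking is restored for the average decision in a population if and only if attention capacity has a nonincreasing density.

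**Keywords:** Comparison of Experiments · Rational Inattention · AI-Assisted Decision-Making

## 1 Introduction

Organizations select AI systems by how informative they are. A hospital replaces one risk model with a more accurate one, and a lender adopts a finer credit score. Blackwell's theorem [1] supports this practice, since a more informative signal leads to better decisions whatever the task. The theorem assumes that the signal is all the decision maker learns. Clinicians and loan officers also gather evidence of their own, and they decide what to gather after seeing the advice.

Chen, Lin, and Huang [6] model this timing with a rationally inattentive decision maker. They measure decision quality by gross utility, the payoff of the final action before acquisition costs. They show that advice never harms exactly when the continuation gross value is convex. This always holds with two states and can fail with three, and they give a test for classification payoffs. Their results leave open which signals are safe, and whether harm is exceptional or typical. We ask

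> *Which improvements in AI advice are guaranteed to improve decisions?*

We give three characterizations.

First, we characterize the safe improvements (Theorem 1). One signal is better than another in every decision problem exactly when it *resolves* it. This means that, as long as three or more states remain possible, the added information is either the whole state or nothing. The characterization is the same for Shannon costs alone and for all UPS costs together. In particular, a sequence of increasingly accurate classifiers can produce decisions ranked in any order. The collapse is not specific to entropy. Under every strictly concave UPS cost, each change from one noisy signal to another lowers gross utility in some problem (Theorem 2).

Second, we characterize the safe decision problems under Shannon costs (Theorem 3). A convex gross value must be piecewise linear, and convexity is equivalent to the feasibility of a finite linear system. With three or more states, almost every payoff matrix without a dominant action fails this test.

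Third, we characterize the safe populations (Theorem 4). When decision makers differ in attention capacity, more informative advice improves average decision quality in every problem if and only if capacity has a nonincreasing density.

### 1.1 Related Work

**AI-Assisted Decisions.** The model and the binary-state guarantee that we use come from [6]. That paper extends the binary classification analysis of Boyacı, Canyakmaz, and de Véricourt [2]. Both papers start from a decision problem and evaluate advice in it. Our main theorem starts from two signals and compares them across all problems.

**Comparison of Experiments.** The closest order is due to Brooks, Frankel, and Kamenica [3]. They show that one signal is more valuable than another, whatever the agent's preferences and other information, exactly when each of its realizations reveals the state or refines the other signal. They evaluate the agent's own objective, so every refinement is an improvement. Under gross utility, most refinements are not. Whitmeyer [11] studies a different failure of Blackwell monotonicity, caused by non-Bayesian updating.

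**Rational Inattention.** We use the logit solution of Matějka and McKay [8] and the optimality conditions of Caplin, Dean, and Leahy [4]. The proof of Theorem 2 uses the standard device of implementing chosen posteriors through tangent planes of the cost, as in [5].

**Information Design with Costly Attention.** Lipnowski, Mathevet, and Wei [7] study a principal who disregards attention costs. They find that full disclosure is optimal in all problems only with two states. Their agent filters what is disclosed, whereas ours can learn beyond it. Matysková and Montes [9] study persuasion of a receiver who can acquire information, and Ui [10] studies crowding out in Gaussian games.

## 2 Model

Section 2.1 recalls the acquisition model of [6]. Section 2.2 defines the comparison of signals, and Section 2.3 records the Shannon solution.

### 2.1 Preliminaries: Acquisition and Regret

The state space is $\mathcal X=\{1,\dots,n\}$. Beliefs lie in $\Delta(\mathcal X)$, whose vertices are $e_1,\dots,e_n$. A *decision problem* is a finite set of actions with distinct payoff vectors $u_a\in\mathbb R^n$. Its static value is $v(p)=\max_a u_a\cdot p$.

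A *split* of a belief $s$ is a finitely supported distribution over beliefs with mean $s$. A UPS cost is given by a continuous concave function $\Phi$ on $\Delta(\mathcal X)$. At belief $s$, the decision maker chooses a split $\eta$ to maximize
$$\mathbb E_\eta v-\big(\Phi(s)-\mathbb E_\eta\Phi\big).$$
The *gross value* $G_\Phi(s)$ is the largest value of $\mathbb E_\eta v$ among optimal splits. Both maxima are attained [6]. The *regret* is
$$R_\Phi(s)=\sum_x s_x\,v(e_x)-G_\Phi(s).$$
It is nonnegative and vanishes at the vertices.

### 2.2 AI Signals and Gross Dominance

The prior $\mu_0$ has full support. An AI signal $Y$ has finitely many realizations and is observed for free before acquisition. It induces a split $\pi_Y$ of $\mu_0$, and two signals are *equivalent* if their splits coincide. A signal is *noisy* if all its posteriors have full support. The null signal, which represents the absence of AI, is noisy.

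The gross utility of $Y$ is $G_\Phi(Y)=\sum_s\pi_Y(s)G_\Phi(s)$. Since all signals have the same mean posterior,
$$G_\Phi(Y)-G_\Phi(Y')=\sum_s\big(\pi_{Y'}(s)-\pi_Y(s)\big)R_\Phi(s).\tag{1}$$
We call $Y$ *harmful* in a decision problem if $G_\Phi(Y)<G_\Phi(\mu_0)$.

**Definition 1 (Gross Dominance).** $Y$ *gross-dominates* $Y'$ under $\Phi$ if $G_\Phi(Y)\ge G_\Phi(Y')$ in every decision problem.

**Lemma 1 (Binary States [6, Theorem 2]).** *If $n=2$, then $G_\Phi$ is convex for every decision problem and every $\Phi$.*

### 2.3 Shannon Acquisition

Shannon costs are $\Phi=\lambda H$, where $H$ is entropy and $\lambda>0$. Exponentials, powers, quotients, and the product $\circ$ of vectors are taken coordinatewise. Let
$$E^a=\exp(u_a/\lambda),\qquad P=\operatorname{conv}\{E^a\}.$$

**Lemma 2 (Shannon Solution [4, 8]).** *The optimal net value at $s$ is*
$$\lambda\max_{Z\in P}\sum_x s_x\log Z_x.\tag{2}$$
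*A point $Z\in P$ is a maximizer if and only if $\alpha=s/Z$ satisfies*
$$\alpha\cdot E\le1\quad\text{for all }E\in P.\tag{3}$$
*Optimal policies correspond to the action distributions $r$ for which $\sum_a r_aE^a$ is a maximizer. Under such a policy, action $a$ and state $x$ have joint probability $r_a\alpha_xE^a_x$, and every action used satisfies $\alpha\cdot E^a=1$.*

Problem (2) and condition (3) make sense for any compact convex $P\subset\mathbb R^n_{++}$. The maximizer is unique on the support of $s$. The *dual vector* $\alpha(s,P)$ is therefore unique, and it is continuous in $P$ by the maximum theorem. It has the same support as $s$ and satisfies $\max_{E\in P}\alpha\cdot E=1$.

## 3 Characterization of Gross Dominance

Section 3.1 states the main theorem, and Section 3.2 explains the construction behind it. Section 3.3 gives an example. Section 3.4 treats individual costs other than Shannon's.

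### 3.1 Resolution Criterion

**Definition 2 (Resolution).** $Y$ *resolves* $Y'$ if it is equivalent to a signal of the following form. First show the realization of $Y'$, and let $s$ be the resulting posterior.

- If $s$ leaves at least three states possible, reveal the state with a probability $q_s\in[0,1]$ that does not depend on the state, and otherwise add nothing.
- If $s$ leaves at most two states possible, add an arbitrary signal.

Write $\Delta_{ij}$ for the set of beliefs whose support is exactly $\{i,j\}$.

**Theorem 1 (Blackwell Theorem for Gross Utility).** *Fix $\lambda>0$. For any AI signals $Y$ and $Y'$, the following are equivalent.*

*(i) $Y$ gross-dominates $Y'$ under every UPS cost.*

*(ii) $Y$ gross-dominates $Y'$ under $\lambda H$.*

*(iii) $\pi_Y(s)\le\pi_{Y'}(s)$ whenever $|\operatorname{supp}s|\ge3$, and for all $i\ne j$ and $t\in(0,1)$,*
$$\sum_{s\in\Delta_{ij}}\big(\pi_{Y'}(s)-\pi_Y(s)\big)\min\{ts_i,(1-t)s_j\}\ge0.\tag{4}$$

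*(iv) $Y$ resolves $Y'$.*

The proof is in Appendix A.2. For $n=2$, resolution is Blackwell's order. For $n\ge3$, the signals that resolve the null signal are the *all-or-nothing* signals, which reveal the state with a fixed probability and are otherwise silent. Every other signal is harmful in some decision problem. This includes a signal that reveals the state 99% of the time and gives a slight hint in the remaining cases.

### 3.2 Targeted Crowding Out

The main step is that (ii) implies (iii). Without acquisition, regret is concave, so it cannot be concentrated at one interior belief. With acquisition it can, as far as any finite set of beliefs is concerned.

Let $h$ be binary entropy, and define
$$\tau(t,z)=h(t)\min\Big\{\frac zt,\frac{1-z}{1-t}\Big\}\quad\text{for }0<t<1,\qquad\tau(0,z)=0.$$
Write $s\sim s'$ if $s=s'$ or if the two beliefs have the same two-element support.

**Lemma 3 (Targeted Crowding Out).** *Fix a state $j$ and a finite set $S$ of beliefs. Let $S^\circ=\{s\in S:0<s_j<1\}$. Choose $t_s\in[0,1)$ for $s\in S^\circ$, with $t_s=t_{s'}$ whenever $s\sim s'$. There is a sequence of decision problems along which*
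$$R_H(s)\to\tau(t_s,s_j)\ \text{ for }s\in S^\circ,\qquad R_H(s)\to0\ \text{ for }s\in S\setminus S^\circ.$$

The proof is in Appendix A.1. It starts from a problem in which the decision maker learns almost perfectly whether the state is $j$, and so has almost no regret. A small tilt in payoffs gives different dual vectors to beliefs that are not related by $\sim$. We can then add, for each belief, a compromise action that is attractive only there. The compromise saves attention and barely changes net value, but it creates regret of a prescribed size. The construction does not depend on tie-breaking.

**Corollary 1 (Every Ranking Occurs).** *Let $n\ge3$. Let $Y_1,\dots,Y_m$ be noisy signals, listed in any order, each of which induces a posterior that the others do not. Under Shannon costs, some decision problem has*
$$G_{\lambda H}(Y_1)>G_{\lambda H}(Y_2)>\dots>G_{\lambda H}(Y_m).$$

For example, there is a single three-state problem in which no AI is best, and symmetric classifiers with accuracies of 60%, 70%, 80%, 90%, and 99% are successively worse.

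### 3.3 An Accurate Classifier That Harms

**Example 1 (Diagnosis with Compromise Treatments).** Let $n=3$ and $\Phi=H$, with a uniform prior. There are four treatments,
$$u_1=(0,0,-M),\quad u_2=(-M,-M,0),\quad u_3=(0,-M,-1),\quad u_4=(-M,0,-1).$$
Treatment 1 cures conditions 1 and 2, and treatment 2 cures condition 3. Treatments 3 and 4 each cure one of the first two conditions and partly treat the third. The values below are limits as $M\to\infty$.

*No-AI benchmark.* The clinician finds out whether the condition is 3 and chooses treatment 1 or 2. Her regret is zero.

*AI-assisted policy.* A classifier reports the true condition with probability $q\in[2/3,1)$ and each other condition with probability $(1-q)/2$. After report 3, the clinician behaves as before. After report 1 or 2, she replaces treatment 2 with the compromise that matches the report, which needs less testing. Her regret after each of these two reports is $(1-q)/2$.

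*Comparison.* The classifier lowers gross utility by $(1-q)/3$. Every accuracy in $[2/3,1)$ is therefore harmful once $M$ is large enough. Appendix B verifies the calculation.

### 3.4 Beyond Shannon Costs

By Theorem 1, an improvement that is safe under Shannon costs is safe under all UPS costs. A particular cost might admit more safe improvements. The next theorem shows that the two main consequences survive.

Subtract a linear function from $\Phi$ so that it vanishes at the vertices. This leaves all costs unchanged. Call $\Phi$ *balanced* if, for each $j$, the slope
$$\kappa_j=\lim_{t\downarrow0}\Phi\big(te_j+(1-t)e_k\big)/t\in[0,\infty]$$
is the same for all $k\ne j$. Every symmetric $\Phi$ is balanced, including the quadratic and Tsallis entropies. So is every $\Phi$ for which all these slopes are infinite.

**Theorem 2 (Collapse under General Costs).** *Let $n\ge3$ and let $\Phi$ be strictly concave.*

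*(i) For any inequivalent noisy signals $Y$ and $Y'$, some decision problem with at most $n+1$ actions has $G_\Phi(Y)<G_\Phi(Y')$.*

*(ii) If $\Phi$ is balanced, a signal is harmless in every decision problem if and only if it is all-or-nothing. Every other signal is harmful in a problem with $n$ actions.*

The proof is in Appendix A.3. Part (i) bears on the question, raised in [6], of designing advice when full revelation is infeasible. If the AI's own information is noisy, so is every garbling of it. The only disclosure policy that is harmless in all problems is then to disclose nothing.

## 4 Safe Decision Problems with Shannon Acquisition Costs

The problems in Section 3 are built to fit the signals. We now fix the problem and call it *safe* if no signal is harmful at any full-support prior. Section 4.1 gives a test for arbitrary payoffs, and Section 4.2 shows how rarely it is passed.

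### 4.1 Linear Criterion

A set $J$ of actions is a *block* if $\{E^a:a\in J\}$ is the vertex set of a face of $P$ exposed by a strictly positive vector. Define the polytope
$$Q_J=\{\alpha\in\mathbb R^n_+:\alpha\cdot E^a\le1\text{ for all }a,\text{ with equality for }a\in J\}.$$
When the dual vector is $\alpha\in Q_J$, an action $a\in J$ is taken at the final posterior $\alpha\circ E^a$.

**Theorem 3 (Safe Decision Problems).** *Under $\lambda H$, the following are equivalent.*

*(i) The decision problem is safe.*

*(ii) On full-support beliefs, $G_{\lambda H}$ is the maximum of finitely many linear functions.*

*(iii) There are vectors $\ell_J\in\mathbb R^n$, one for each block, such that*
$$\ell_{J'}\cdot(\alpha\circ E^a)\ \le\ u_a\cdot(\alpha\circ E^a)\ =\ \ell_J\cdot(\alpha\circ E^a)\tag{5}$$
*for all blocks $J$ and $J'$, all $a\in J$, and all vertices $\alpha$ of $Q_J$.*

The proof is in Appendix A.4. Within a block, the belief and the gross payoff are affine in $\alpha$ for fixed $r$, and affine in $r$ for fixed $\alpha$. A convex function with both properties cannot be curved.

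### 4.2 Harm Is Generic

Call an action *dominant* if it is best in every state.

**Corollary 2 (Binary Decisions and Generic Payoffs).** *Under $\lambda H$:*

*(i) A two-action problem without a dominant action is safe if and only if the nonzero coordinates of $u_a-u_b$ take exactly two values.*

*(ii) For $n\ge3$ and any number of actions, Lebesgue-almost every payoff matrix either has a dominant action or admits a harmful signal.*

A decision of whether to treat is thus safe only if treatment brings the same benefit in every state where it helps and the same loss in every state where it hurts. The classification payoffs of [6] are exceptional in this respect, because any two labels differ in payoff in only two states.

## 5 Discussion and Extension: Heterogeneous Decision Makers

One AI system usually serves many people. Suppose that a decision maker with *capacity* $\beta>0$ has cost $H/\beta$. Capacity has distribution $F$ on $(0,\infty)$, independently of the state and the advice. Average decision quality is
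$$G_F(Y)=\int G_{H/\beta}(Y)\,dF(\beta).$$

**Theorem 4 (Restoration of Blackwell's Ranking).** *Let $n\ge3$. The following are equivalent.*

*(i) For every decision problem and prior, $G_F(Y)\ge G_F(Y')$ whenever $Y$ is Blackwell more informative than $Y'$.*

*(ii) For every decision problem and prior, no binary signal yields lower $G_F$ than the null signal.*

*(iii) $F$ has a nonincreasing density on $(0,\infty)$.*

The proof is in Appendix A.5. By an envelope argument, the average *gross* utility of capacities uniform on $(0,B)$ equals the *net* utility of capacity $B$. Net utility rises with information under Shannon costs. Sufficiency then follows from Khinchine's observation that nonincreasing densities are mixtures of such uniform distributions. For necessity, we construct advice that affects only a narrow band of capacities and slide that band across the population.

With exponentially distributed capacity, better advice therefore never lowers average decision quality, and full disclosure of the AI's information is optimal. The guarantee fails for lognormal capacity and for every population whose capacity is bounded away from zero.

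## 6 Conclusion

When users acquire information of their own and there are at least three states, informativeness alone does not rank AI systems by the decisions they produce. A guarantee can come from the signal, the task, or the population, and Theorems 1, 3, and 4 give the exact condition in each case. Outside these conditions, an upgrade has to be evaluated on the intended task together with the acquisition it induces.

Two questions remain open. We have not determined the full dominance order for a fixed non-Shannon cost when signals can rule out states. Lemma 3 also uses the finiteness of the set of posteriors, so the order on signals with a continuum of realizations may be richer.

## A Proofs for Main Results

When a single Shannon cost is involved, we rescale payoffs so that $\lambda=1$. An action can then be specified by its positive vector $E^a$. With $\bar E_x=\max_aE^a_x$, Lemma 2 gives the regret of an optimal policy as
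$$\sum_a r_a\sum_x\alpha_xE^a_x\log\big(\bar E_x/E^a_x\big).\tag{6}$$

### A.1 Targeted Crowding Out

*Proof of Lemma 3.* We choose three small parameters $\varepsilon$, $\delta$, and $\zeta$, in that order.

**Step 1: Separating the dual vectors.** For $0<\varepsilon<1/n$, define
$$f_j=\varepsilon,\quad g_j=1,\qquad f_x=1,\quad g_x=x\varepsilon\quad(x\ne j).$$
Let $Z(\rho)=(1-\rho)f+\rho g$ and $P_0=[f,g]$. For $s\in S^\circ$, let $Z(\rho_s)$ maximize (2) over $P_0$.

Condition (3) gives $\alpha_j\le1$ and $\sum_{x\ne j}\alpha_x\le1$. Since $s=\alpha\circ Z(\rho_s)$, we obtain $s_j\le\rho_s+\varepsilon$ and $1-s_j\le1-\rho_s+n\varepsilon$. Thus $\rho_s\to s_j$ as $\varepsilon\to0$, and $\rho_s\in(0,1)$ for small $\varepsilon$.

We claim that, for all small $\varepsilon$,
$$s\in S^\circ,\quad s'\in S,\quad\alpha(s,P_0)=\alpha(s',P_0)\quad\Longrightarrow\quad s\sim s'.\tag{7}$$
Otherwise one fixed pair $s,s'$ violates (7) along a sequence $\varepsilon\to0$. The two beliefs have the same support, so $s'\in S^\circ$. Since $s\not\sim s'$, this support contains two distinct states $x,y$ other than $j$. For every $w$ in the support,
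$$s'_w/s_w=Z_w(\rho_{s'})/Z_w(\rho_s).$$
Hence $\rho_s\ne\rho_{s'}$, because $s\ne s'$. Letting $\varepsilon\to0$ shows that $s'_x/s_x$ and $s'_y/s_y$ both equal $(1-s'_j)/(1-s_j)$. However, for each $\varepsilon$ in the sequence, the map
$$c\mapsto\frac{1-\rho_{s'}+\rho_{s'}c}{1-\rho_s+\rho_sc}$$
is injective, and $g_x\ne g_y$. So the two ratios differ, a contradiction. Fix $\varepsilon$ small enough for these conclusions.

**Step 2: Rounding the segment.** For $0<\delta<\varepsilon$, let $P_\delta=P_0+\delta\mathbb B$, where $\mathbb B$ is the Euclidean unit ball. For $s\in S$, let $Z^s$ maximize (2) over $P_\delta$. Let $m^s$ be the unit vector in the direction of $\alpha(s,P_\delta)$.

By continuity, for small $\delta$, property (7) holds with $P_\delta$ in place of $P_0$, and $\varepsilon+\delta<Z^s_j<1-\delta$ for all $s\in S^\circ$. Fix such a $\delta$.

The point $Z^s$ maximizes $m^s\cdot Z$ on $P_\delta$. Therefore $Z^s=Z(\rho)+\delta m^s$ for some $Z(\rho)$ that maximizes $m^s\cdot Z$ on $P_0$. If $s\in S^\circ$, the bounds on $Z^s_j$ force $0<\rho<1$, so $m^s\cdot(f-g)=0$.

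Only one nonnegative unit vector supported on a given pair $\{i,j\}$ satisfies this equation. In addition, proportional dual vectors of $P_\delta$ are equal, by their normalization. Together with (7), this gives
$$m^s=m^{s'}\iff s\sim s'\qquad(s\in S^\circ,\ s'\in S).\tag{8}$$

**Step 3: The decision problem.** For each $s\in S$, include the actions
$$f^s=f+\delta m^s,\qquad g^s=g+\delta m^s.$$
For each $s\in S^\circ$ with $t_s>0$, also include the compromise action
$$b^s=(1+\zeta)\big((1-t_s)f^s+t_sg^s\big).$$
Repeated vectors count as one action. By (8), beliefs in $S^\circ$ related by $\sim$ contribute the same actions.

At $\zeta=0$, the convex hull of the actions lies in $P_\delta$ and contains every $Z^s$. The dual vector at $s$ is therefore still $\alpha(s,P_\delta)$. If $m^{s'}\ne m^s$, then $m^s\cdot m^{s'}<1$, so every action indexed by $s'$ satisfies (3) strictly at $s$. These finitely many strict inequalities persist for some $\zeta\in(0,\varepsilon)$, which we fix.

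By (8), every optimal policy has the following properties.

- At $s\in S\setminus S^\circ$, no compromise action is used.
- At $s\in S^\circ$, only $f^s$, $g^s$, and (if present) $b^s$ are used.
- If $t_s>0$, then $f^s$ and $g^s$ are not both used at $s$. Otherwise $\alpha\cdot b^s=1+\zeta$, contrary to (3).

**Step 4: The limit.** Let $\varepsilon\to0$, with $\delta$ and $\zeta$ chosen as above. Then $f^s\to\mathbf 1-e_j$, $g^s\to e_j$, and $\bar E_x\to1$. Condition (3) gives $\alpha_x\le1/\bar E_x\le1$. Since $c\log c$ tends to zero at $0$ and at $1$, the actions $f^s$ and $g^s$ contribute $o(1)$ to (6). This settles every belief except those $s\in S^\circ$ with $t=t_s>0$.

For such an $s$, take any subsequence along which the dual vector and the action probabilities converge, to $\alpha^*$ and $(r_f,r_b,r_g)$. Put $z=r_g+tr_b$. The identity $s=\alpha\circ Z$ and condition (3) give
$$s_j=\alpha^*_jz\le z,\qquad 1-s_j=(1-z)\sum_{x\ne j}\alpha^*_x\le1-z.$$
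Hence $z=s_j$ and $\alpha^*_j=\sum_{x\ne j}\alpha^*_x=1$. Now $s_j=r_g+tr_b$, $1-s_j=r_f+(1-t)r_b$, and $r_fr_g=0$. It follows that
$$r_b=\min\{s_j/t,\ (1-s_j)/(1-t)\}.$$
The vector $b^s$ tends to $t$ in coordinate $j$ and to $1-t$ elsewhere. So (6) tends to $r_bh(t)=\tau(t,s_j)$. The limit is the same along all such subsequences, which proves the lemma. ∎

### A.2 Resolution Criterion

*Proof of Theorem 1.* Clearly (i) implies (ii).

**(ii) implies (iii).** Let $S$ be the union of the supports of $\pi_Y$ and $\pi_{Y'}$. Take $\nu\in S$ with at least three states in its support, and let $j$ be one of them. Apply Lemma 3 with $t_\nu=\nu_j$ and all other $t_s=0$. The right side of (1) is nonnegative and converges to $(\pi_{Y'}(\nu)-\pi_Y(\nu))h(\nu_j)$. Hence $\pi_Y(\nu)\le\pi_{Y'}(\nu)$.

Next fix $i\ne j$ and $t\in(0,1)$. Apply Lemma 3 with $t_s=t$ on $S\cap\Delta_{ij}$ and $t_s=0$ elsewhere. The limit of (1) is $h(t)/(t(1-t))$ times the sum in (4), so that sum is nonnegative.

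**(iii) implies (iv).** At each posterior $s$ of $Y'$ with at least three possible states, take $q_s=1-\pi_Y(s)/\pi_{Y'}(s)$.

For a pair $\{i,j\}$, put
$$c_x=\sum_{s\in\Delta_{ij}}\big(\pi_{Y'}(s)-\pi_Y(s)\big)s_x,\qquad x\in\{i,j\}.$$
Taking $t$ near $0$ and near $1$ in (4) gives $c_i,c_j\ge0$. To the restriction of $\pi_Y$ to $\Delta_{ij}$, add mass $c_i$ at $e_i$ and mass $c_j$ at $e_j$. The resulting measure has the same mass and first moment as the restriction of $\pi_{Y'}$ to $\Delta_{ij}$.

On this edge, the function in (4) vanishes at the endpoints and equals an affine function minus $|s_j-t|/2$. Thus (4) is the usual test for a mean-preserving spread on an interval. By Blackwell's theorem [1], the new measure is obtained by splitting the posteriors of $Y'$ in $\Delta_{ij}$. Use these splits as the additional signals.

We have built a resolution of $Y'$ whose split agrees with $\pi_Y$ off the vertices. Both splits have mean $\mu_0$, so they also agree at the vertices.

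**(iv) implies (i).** Revealing the state reduces regret to zero. After a posterior with two possible states, all further beliefs stay on the same edge, where Lemma 1 applies. Neither operation lowers expected gross utility. ∎

*Proof of Corollary 1.* Let $S$ consist of all the posteriors, let $s^k$ be one induced only by $Y_k$, and fix a state $j$. As $t$ runs from $0$ to $s^k_j$, the function $\tau(t,s^k_j)$ moves continuously from $0$ to $h(s^k_j)>0$. For small $c>0$, we can therefore choose $t_{s^k}$ with
$$\pi_{Y_k}(s^k)\,\tau(t_{s^k},s^k_j)=ck\qquad(k=1,\dots,m).$$
Set all other $t_s=0$. By Lemma 3, the expected regret under $Y_k$ converges to $ck$. ∎

### A.3 General Costs

*Proof of Theorem 2(i).* Let $\sigma=\pi_Y-\pi_{Y'}$ and let $S$ be its support. The signed measure $\sigma$ is nonzero and annihilates linear functions.

The vectors $(s_x/s_n)_{x<n}$ are distinct for distinct $s\in S$. We can therefore choose positive weights $w_x$ such that $\sum_{x<n}w_xs_x/s_n$ has a unique maximizer $\nu$ on $S$, with maximum $1$. The linear function
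$$\ell(p)=p_n-\sum_{x<n}w_xp_x$$
vanishes at $\nu$ and is positive on $S\setminus\{\nu\}$.

**Case 1: $\sigma(\nu)<0$.** Choose $c>0$ below every value of $\ell$ on $S\setminus\{\nu\}$. Take two actions with expected payoffs $0$ and $\varepsilon(c-\ell(p))$. At any belief, an optimal split costs $O(\varepsilon)$. By strict concavity, it converges weakly to the degenerate split as $\varepsilon\to0$. Hence $G_\Phi/\varepsilon\to\max\{0,c-\ell\}$ pointwise, and
$$\big(G_\Phi(Y)-G_\Phi(Y')\big)/\varepsilon\to c\,\sigma(\nu)<0.$$

**Case 2: $\sigma(\nu)>0$.** The beliefs with $\ell\ge0$ form a simplex with vertices $e_n$ and $(e_x+w_xe_n)/(1+w_x)$ for $x<n$. Its interior contains $S\setminus\{\nu\}$. The belief $\nu$ is a strictly positive combination of the $n-1\ge2$ vertices other than $e_n$. By strict concavity, $\Phi(\nu)$ exceeds the value at $\nu$ of the linear function that agrees with $\Phi$ at the vertices.

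Shrink this simplex slightly toward its barycenter. We obtain a simplex $T$ with full-support vertices $p^1,\dots,p^n$ such that
$$S\setminus\{\nu\}\subset T,\qquad\nu\notin T,\qquad\Phi(\nu)>L(\nu),$$
where $L$ is the linear function that agrees with $\Phi$ at each $p^k$.

For a full-support belief $p$, strict concavity gives a vector $z(p)$ with $z(p)\cdot p'\ge\Phi(p')$ for all beliefs $p'$, and with equality exactly at $p'=p$. Take the $n+1$ payoff vectors
$$-z(p^1),\ \dots,\ -z(p^n),\qquad-z(\nu)-\varepsilon\mathbf 1,$$
and write $v_\varepsilon$ for the static value. For $\varepsilon>0$ we have $v_\varepsilon+\Phi\le0$, with equality exactly at the $p^k$. Every belief in $T$ is therefore split onto the $p^k$, so $G_\Phi=-L$ on $T$.

At $\nu$, an optimal split satisfies $\mathbb E(v_\varepsilon+\Phi)\ge-\varepsilon$, since acquiring nothing achieves this. As $\varepsilon\to0$, every weak limit of optimal splits is supported on the zero set of $v_0+\Phi$, which is $\{p^1,\dots,p^n,\nu\}$. Its mean is $\nu\notin T$, so it is the point mass at $\nu$. Thus $G_\Phi(\nu)\to-\Phi(\nu)$, and
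$$G_\Phi(Y)-G_\Phi(Y')=\sum_s\sigma(s)(G_\Phi+L)(s)\ \to\ \sigma(\nu)\big(L(\nu)-\Phi(\nu)\big)<0.\qquad∎$$

*Proof of Theorem 2(ii).* All-or-nothing signals are harmless by Theorem 1. Any other signal $Y$ has a posterior $\nu$ that is neither $\mu_0$ nor a vertex. We construct problems indexed by $M$ in which $R_\Phi(\mu_0)\to0$ and $\liminf R_\Phi(\nu)>0$. Since regret is nonnegative, (1) then shows that $Y$ is harmful for large $M$.

**Step 1: Parameters.** Let $j$ maximize and $i$ minimize $\nu_x/\mu_{0,x}$. There is a state $k\notin\{i,j\}$ with $\nu_k>0$. Indeed, if $\nu_i>0$ then $\nu$ has full support, and if $\nu_i=0$ we use that $\nu$ is not a vertex.

Normalize $\Phi$ to vanish at the vertices, and extend it to $\mathbb R^n_+$ homogeneously of degree one. A *tangent* at $p\in\Delta_{ij}$ is a vector $\theta$, zero off $\{i,j\}$, such that $\theta\cdot p'\ge\Phi(p')$ on that edge, with equality at $p$. Tangents are nonnegative. By strict concavity, $\theta_j$ strictly decreases as $p_j$ increases, whichever tangents are selected. Moreover, $\theta_j<\kappa_j$, and $\theta_j\to\kappa_j$ as $p_j\to0$.

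Let $\theta$ be a tangent at $\mu_0$ conditioned on $\{i,j\}$. Let $\theta'$ be a tangent at a point strictly between that belief and $\nu$ conditioned on $\{i,j\}$. Then $\theta'_j<\theta_j$. Since $\Phi$ is balanced, some $q\in\Delta_{kj}$ has a tangent $\psi$ with $\psi_j>\theta_j$. Fix
$$0<\delta<q_j(\theta_j-\theta'_j).$$

**Step 2: The problem and its limit.** Partition the states into $\{i,j\}$ and singletons. For each cell, include an action that pays $0$ on the cell and $-M$ elsewhere. Add an action $b$ that pays $\theta_x-\psi_x-\delta<0$ for $x\in\{j,k\}$ and $-M$ elsewhere. There are $n$ actions, and the best payoff in every state is zero.

Merging posteriors that lead to the same action preserves gross utility and weakly lowers cost. A policy at $s$ can thus be written as a family $y=(y_a)$ with $y_a\in\mathbb R^n_+$ and $\sum_ay_a=s$. Up to a constant, its net value is
$$\sum_a\big(u_a\cdot y_a+\Phi(y_a)\big)=U(y)-M\,d(y),$$
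where $d(y)$ is the probability of a payoff $-M$, and $U$ is continuous and independent of $M$.

Let $V_M$ be the maximum and $y^M$ a maximizer. By compactness, $V_M$ converges to $\max\{U(y):d(y)=0\}$, and every limit point of $y^M$ solves this constrained problem. Also $V_{M/2}\ge V_M+\frac M2d(y^M)$, so $M\,d(y^M)\to0$. Every limit point of regret is therefore the regret of a solution of the constrained problem. That regret is positive exactly when $y_b\ne0$.

**Step 3: Action $b$ is unused at $\mu_0$.** If $d(y)=0$, the tangent inequalities give
$$U(y)\le\theta\cdot\mu_0-\delta\|y_b\|_1.$$
Learning the cell of the partition attains $\theta\cdot\mu_0$. Hence every solution has $y_b=0$.

**Step 4: Action $b$ is used at $\nu$.** The only policy with $d(y)=0$ and $y_b=0$ learns the cell. Its value is $\Phi(w)$, where $w=\nu_ie_i+\nu_je_j$. For small $t>0$, move the mass $tq$ from the cell actions to $b$. With $w'=w-tq_je_j$, the value becomes
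$$\Phi(w')+t(\theta_jq_j-\delta).$$
If $\nu_i=0$, then $\Phi(w')=\Phi(w)=0$. Otherwise, for small $t$, a tangent $\theta''$ at $w'/\|w'\|_1$ has $\theta''_j<\theta'_j$, and
$$\Phi(w)\le\theta''\cdot w=\Phi(w')+tq_j\theta''_j.$$
In both cases the value rises by at least $t\big(q_j(\theta_j-\theta'_j)-\delta\big)>0$. Hence every solution has $y_b\ne0$. ∎

### A.4 Safe Decision Problems

*Proof of Theorem 3.* Write $G=G_H$. Condition (5) is linear in $\alpha$, so it holds at the vertices of $Q_J$ exactly when it holds on all of $Q_J$.

**(i) implies (iii).** Safety for binary signals means that $G$ is convex on full-support beliefs. Fix a block $J$, and let $\Omega$ be the product of the relative interiors of $Q_J$ and $\Delta(J)$. Since $Q_J$ contains a strictly positive vector, every point of its relative interior is strictly positive. On $\Omega$, define
$$\mu(\alpha,r)=\sum_{a\in J}r_a\,(\alpha\circ E^a),\qquad B(\alpha,r)=\sum_{a\in J}r_a\,u_a\cdot(\alpha\circ E^a).$$

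By Lemma 2, $r$ is optimal at $\mu(\alpha,r)$, so $G(\mu(\alpha,r))\ge B(\alpha,r)$. At the full-support belief $\alpha\circ E^a$, the unique maximizer of (2) is the vertex $E^a$. Only action $a$ is used there, so
$$G(\alpha\circ E^a)=u_a\cdot(\alpha\circ E^a).\tag{9}$$
Convexity now gives $G(\mu(\alpha,r))=B(\alpha,r)$.

Choose a point $(\alpha^0,r^0)\in\Omega$ and a linear function $\ell_J$ that supports $G$ at $\mu(\alpha^0,r^0)$. The function $B-\ell_J\cdot\mu$ is nonnegative on $\Omega$, affine in each argument separately, and zero at $(\alpha^0,r^0)$. A nonnegative affine function on a relatively open convex set vanishes identically if it has a zero. Applying this first in $\alpha$ and then in $r$ shows that $B=\ell_J\cdot\mu$ on $\Omega$.

By continuity, this is the equality in (5). The inequality follows from $\ell_{J'}\cdot p\le G(p)$, Eq. (9), and continuity.

**(iii) implies (ii).** At a full-support belief $\mu$, the dual vector $\alpha$ is strictly positive and exposes a face with block $J$. The gross payoff of an optimal $r$ is $\sum_ar_a\sum_x\alpha_xE^a_x\log E^a_x$. The inner sum is convex in $E^a$. Replacing each action by a mixture of vertices of the face with the same mean therefore preserves optimality and weakly raises gross payoff. So $G(\mu)$ is attained by some $r$ supported on $J$. Averaging (5) with weights $r$ gives $G(\mu)=\ell_J\cdot\mu\ge\ell_{J'}\cdot\mu$ for every $J'$.

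**(ii) implies (i).** The set of optimal $r$ has a closed graph in the belief, and gross payoff is continuous in the belief and $r$. Hence $G$ is upper semicontinuous. It therefore lies weakly above the maximum in (ii) on the boundary of the simplex. Jensen's inequality for that maximum proves safety. ∎

*Proof of Corollary 2.* We first show that if the problem is safe and $J=\{a,b\}$ is a block, then $d=u_a-u_b$ takes at most two nonzero values.

Normalize a strictly positive vector that exposes the edge $[E^a,E^b]$ so that it lies in $Q_J$. All nearby $\alpha$ with $\alpha\cdot E^a=\alpha\cdot E^b=1$ also lie in $Q_J$. Hence $Q_J$ spans the orthogonal complement of $E^a-E^b$. By (5), there are scalars $k_a,k_b$ with
$$E^a\circ(u_a-\ell_J)=k_a(E^a-E^b),\qquad E^b\circ(u_b-\ell_J)=k_b(E^a-E^b).$$
Divide these equations by $E^a$ and $E^b$, respectively, and subtract. Each $d_x$ is then a root of
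$$\chi(z)=z-k_a(1-e^{-z})+k_b(e^z-1).$$
The function $e^z\chi'(z)=k_be^{2z}+e^z-k_a$ has at most two zeros. So $\chi$ has at most three roots, one of which is $0$. This proves the claim.

For (i), the vector $E^a-E^b$ has coordinates of both signs, so $\{a,b\}$ is a block and necessity follows. Conversely, suppose that $d$ equals a positive constant on $X_+$, a negative constant on $X_-$, and zero elsewhere. By Lemma 2,
$$G(\mu)=u_b\cdot\mu+\tilde G\big(\mu(X_+),\mu(X_-)\big),$$
where $\tilde G$ is the homogeneous extension of a binary-state gross value. This is convex by Lemma 1.

For (ii), suppose that every strictly positive vector exposes a single vertex of $P$. That vertex is locally constant in the vector, hence constant, and so its action is dominant. Without a dominant action, some strictly positive vector therefore exposes a face containing an edge. Adding a small multiple of a vector that exposes this edge yields a two-action block. For almost every payoff matrix, each difference $u_a-u_b$ has $n\ge3$ distinct nonzero coordinates, so the problem is not safe. ∎

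### A.5 Heterogeneous Decision Makers

*Proof of Theorem 4.* For $\beta\ge0$, define
$$\Psi_\beta(s)=\max_\eta\big\{\beta\,\mathbb E_\eta v-H(s)+\mathbb E_\eta H\big\}=\max_r\sum_xs_x\log\sum_ar_ae^{\beta u_{a,x}}.$$
The second expression is convex in $s$. The first is convex and Lipschitz in $\beta$, vanishes at $\beta=0$, and has $G_{H/\beta}(s)$ as a subgradient for $\beta>0$. Consequently,
$$D(B):=\sum_s\big(\pi_Y(s)-\pi_{Y'}(s)\big)\Psi_B(s)=\int_0^B\Gamma(\beta)\,d\beta,\tag{10}$$
where $\Gamma(\beta)=G_{H/\beta}(Y)-G_{H/\beta}(Y')$ is bounded.

**(iii) implies (i).** If $Y$ is more informative than $Y'$, convexity in $s$ gives $D\ge0$. Let $\varphi$ be the nonincreasing density. For $y>0$, the set $\{\varphi>y\}$ is an interval from $0$ to some finite $B_y\ge0$. By Fubini's theorem,
$$\int\Gamma\,dF=\int_0^\infty D(B_y)\,dy\ge0.$$

Clearly (i) implies (ii).

**(ii) implies (iii).** Fix $\delta\in(0,1)$. We first construct a problem and a binary signal for which, against the null signal, $D(1)>0$ and $D=0$ outside $[1-\delta,1+\delta]$. We use three states. For $n>3$, divide state 3 into equally likely copies with identical payoffs.

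The prior is $(\frac14,\frac14,\frac12)$, and the two equally likely posteriors are $(\frac12,0,\frac12)$ and $(0,\frac12,\frac12)$. For $0<\varepsilon\le1/6$, the vectors $e^{u_a}$ are
$$(1,1,1),\qquad\big(\tfrac53,\tfrac53,\tfrac13\big),\qquad\big(\tfrac13,\tfrac13,\tfrac53\big),\qquad\big(\tfrac43+\varepsilon,\tfrac43-\varepsilon,\tfrac23\big).$$
At capacity $\beta$, the vectors $E^a$ are their $\beta$-th powers. Put
$$m(\beta)=\max\Big\{1,\ \tfrac12\big[(\tfrac53)^\beta+(\tfrac13)^\beta\big]\Big\}.$$
The point $Z=m(\beta)\mathbf 1$ is feasible using the first three actions. At each of the three beliefs, those actions satisfy (3) for this $Z$. The fourth does as well if
$$\tfrac12\big[(\tfrac43+\varepsilon)^\beta+(\tfrac23)^\beta\big]\le m(\beta).\tag{11}$$
In that case $\Psi_\beta=\log m(\beta)$ at all three beliefs, and $D(\beta)=0$.

At $\varepsilon=0$, inequality (11) is strict for all positive $\beta\ne1$, by strict concavity or convexity of $c\mapsto c^\beta$. For small $\varepsilon>0$, it therefore holds on each of the following ranges.

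- On $[0,1-\delta]$, the left side is convex in $\beta$, equals $1$ at $0$, and is below $1$ at $1-\delta$.
- On $[1+\delta,7]$, it holds by compactness.
- On $[7,\infty)$, the left side is at most $(3/2)^\beta\le\frac12(5/3)^\beta$.

At $\beta=1$, the point $Z=\mathbf 1$ satisfies (3) at the prior and at the second posterior, and violates it at the first. Hence $D(1)>0$, as required.

Now multiply all payoffs by $c>0$. The gross effect at capacity $\beta$ becomes $c\,\Gamma(c\beta)$, so (ii) gives $\int\Gamma(c\beta)\,dF(\beta)\ge0$ for every $c$. Integrating in $c$ and using (10) shows that
$$k(c)=\int\frac{D(c\beta)}\beta\,dF(\beta)$$
is finite and nondecreasing.

The function $D$ is continuous and nonnegative. Let $\xi$ be independent of $\beta\sim F$, with density proportional to $D(1/\xi)$. The product $\beta\xi$ has density proportional to $t\mapsto k(1/t)$, which is nonincreasing. Its distribution function is thus concave on $(0,\infty)$.

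Since $1/(1+\delta)\le\xi\le1/(1-\delta)$, these distributions converge weakly to $F$ as $\delta\to0$. So $F$ satisfies the concavity inequalities at its continuity points, and by right-continuity it is concave on $(0,\infty)$. As $F(0+)=0$, it has a nonincreasing density. ∎

## B Verification of Example 1

As $M\to\infty$, the vectors $E^a$ converge to
$$(1,1,0),\qquad(0,0,1),\qquad(1,0,e^{-1}),\qquad(0,1,e^{-1}).$$
The table gives the solution of (2) for these limit vectors.

| Belief | Action probabilities $r$ | Dual vector $\alpha$ | Regret |
|---|---|---|---|
| Prior | $(\frac23,\frac13,0,0)$ | $(\frac12,\frac12,1)$ | $0$ |
| Report 1 | $(\frac12,0,\frac12,0)$ | $(q,\ 1-q,\ (1-q)e)$ | $(1-q)/2$ |
| Report 2 | $(\frac12,0,0,\frac12)$ | $(1-q,\ q,\ (1-q)e)$ | $(1-q)/2$ |
| Report 3 | $(1-q,q,0,0)$ | $(\frac12,\frac12,1)$ | $0$ |

In every row, the two actions used satisfy $\alpha\cdot E^a=1$. In the first and last rows, both unused actions have $\alpha\cdot E^a=\frac12+e^{-1}<1$. In the middle rows, their values are $(1-q)e$ and $2(1-q)$, both below $1$ for $q\ge2/3$. Each listed $r$ is therefore the unique maximizer.

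By compactness, the optimal action probabilities for finite $M$ converge to these. Formula (6) is continuous at the limit, with $0\log0=0$, and gives the last column. The three reports are equally likely, so expected regret converges to $(1-q)/3$ with advice and to $0$ without it.
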